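\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\tree{\mathfrak{t}}
\def\la{\langle}
\def\ra{\rangle}
\def\ad{\mathrm{ad}}
\def\lk{\mathrm{lk}}

\title{Milnor invariants of closed links have unbounded loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $g$ there are two links, one slice and the other with a nonzero Milnor invariant, which agree on all rational finite-type invariants of loop order at most $g$. For string links, loop order zero already detects all Milnor invariants. We also prove that every rational finite-type invariant of link homotopy, of any type and for any number of components, is constant on links with vanishing linking numbers. We obtain the corresponding statement for concordance invariants of three-component links and of Brunnian links. Finally, we show that every nonzero primitive weight system for knots determines a nonzero weight system of loop order zero for closed links.
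\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relationship between finite-type invariants, Milnor's invariants, and the filtration of Jacobi diagrams by their number of loops.

Budney, Conant, Koytcheff and Sinha \cite{BCKS} proved that the Goodwillie--Weiss tower gives finite-type knot invariants, and proposed it as an integral refinement of the Kontsevich integral. Kosanovi\'c \cite{Kosanovic} and Boavida de Brito--Horel \cite{BH} have since established its universality over the rationals. Two questions lie behind that program. One is how much is lost by taking rational coefficients. The other is whether finite-type invariants of all types together separate knots and links.

We do not settle the separation question, nor the integral conjecture of \cite{BCKS}. We prove non-separation theorems for closed links which hold for invariants of all types at once, provided that the loop order is bounded. The loop order of a rational finite-type invariant is the largest first Betti number of a connected Jacobi diagram on which it depends (Definition~\ref{LoopOrder}). Concordance invariants have loop order zero.

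For string links, Habegger and Masbaum \cite{HM} showed that the invariants of loop order zero contain all of Milnor's invariants. After closing up, these invariants are defined only modulo an indeterminacy, but some of the information reappears at the next loop order. For instance, when the linking numbers of a three-component link vanish, the square of the triple linking number is a coefficient of the Conway polynomial \cite{Cochran,MV}. Our main result is that no fixed loop order recovers even the vanishing of Milnor's invariants.

\begin{theorem}\label{Main}
For every $g\ge 0$ there are two-component links $L$ and $L'$ such that $L'$ is slice, $L$ has a nonzero Milnor invariant, and $v(L)=v(L')$ for every rational finite-type invariant $v$ of loop order at most $g$.
\end{theorem}

In loop order zero we can say more. The \emph{linking graph} of a link has a vertex for each component and an edge for each nonzero linking number. The link is \emph{algebraically split} if this graph has no edges.

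\begin{theorem}\label{Homotopy}
Let $v$ be a rational finite-type invariant of $m$-component links which is invariant under link homotopy. Then $v$ is constant on algebraically split links. More generally, suppose that the linking graph of $L$ has $c$ connected components and that $L'$ is obtained from $L$ by $C_k$-moves, where $k\ge\max(2,m-c+1)$. Then $v(L')=v(L)$, whatever the type of $v$.
\end{theorem}

\begin{theorem}\label{Concordance}
Let $L$ be algebraically split. Suppose either that $L$ has at most three components, or that deleting some component leaves a link whose Milnor invariants all vanish. Then every rational finite-type concordance invariant takes the same value on $L$ as on the unlink.
\end{theorem}

Theorem~\ref{Concordance} applies to the Borromean rings, and to every Brunnian link with at least three components. Both it and Theorem~\ref{Homotopy} are false with coefficients in $\Z/p$ (Remark~\ref{ModP}). So here the loss caused by rational coefficients is not repaired by raising the type.

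The closest predecessor of this paper is the work of Mellor and Thurston \cite{MT}. They proved that rational finite-type link homotopy invariants are polynomials in the linking numbers when there are at most five components, and that other invariants exist when there are at least nine. Lin \cite{Lin} constructed such invariants for six components. Theorem~\ref{Homotopy} is therefore new for $m\ge6$. It shows that on algebraically split links these further invariants give no information.

A second predecessor is the work of Habegger and Lin \cite{HL}, who described the passage from string links to links by a group action. We use the diagrammatic counterpart of this action, the link relations of \cite{BGRT}, as Mellor and Thurston also do. Our three theorems come from one consequence of these relations, which trades a pair of adjacent legs for a chord. In each case we find a quantity which cannot decrease under this trade and which eventually forces loops or repeated colors to appear.

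Section~\ref{Background} reviews Jacobi diagrams and the Kontsevich integral, and Section~\ref{Move} sets up the basic move. Section~\ref{Zero} proves Theorems~\ref{Homotopy} and~\ref{Concordance}, and Section~\ref{Higher} proves Theorem~\ref{Main}. In Section~\ref{Knots} we relate loop order zero for links to weight systems for knots.

\section{Jacobi diagrams and the Kontsevich integral}\label{Background}

Links are oriented and ordered, and vector spaces are rational. See \cite{CDM} for general background and \cite{Habiro} for $C_k$-moves.

\subsection{Diagrams}
Let $\B_m$ be the space of vertex-oriented unitrivalent graphs whose legs are colored by $1,\dots,m$, with at least one leg in each component, modulo the AS and IHX relations. The degree of a diagram is half its number of vertices, and we complete by degree when needed. We write $b_1$ for the first Betti number, and say that a component \emph{has a loop} if $b_1>0$.

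The \emph{strut} $s_{ij}$ is a single edge with ends colored $i$ and $j$. A \emph{cherry} is a trivalent vertex together with two legs adjacent to it. A diagram with a cherry whose legs have the same color is zero by AS.

Let $\A_m$ be the algebra of Jacobi diagrams on $m$ strands, and let $\chi\colon\B_m\to\A_m$ be the symmetrization isomorphism. Components, loops and cherries of a diagram on strands always refer to its underlying unitrivalent graph. To \emph{fuse} two legs of the same color is to join their ends at a new trivalent vertex, which carries one new leg of that color. The STU relation gives the following.

\begin{itemize}
\item[(F1)] If $D$ is a diagram on strands, then $\chi^{-1}(D)$ is its underlying colored graph plus a combination of graphs obtained from that graph by repeated fusion.
\item[(F2)] The commutator of two connected diagrams on strands is a combination of connected diagrams, each obtained by fusing a leg of the first with a leg of the second.
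\end{itemize}

Let $D_*$ be a colored diagram with one further leg marked $*$, and let $i$ be a color. For each leg of color $i$, attach the end $*$ to the edge of that leg, using the same orientation convention each time. The sum of the resulting diagrams is the \emph{link relation} of $D_*$ for the color $i$. Link relations vanish after applying $\chi$ and closing the strands \cite{BGRT}. We write $\equiv$ for equality modulo link relations.

\subsection{The Kontsevich integral}
Fix an even rational associator and a parenthesization. The Kontsevich integral $Z(\sigma)\in\A_m$ of a framed string link is multiplicative and group-like, and its values span $\A_m$ up to any given degree. The integral of the closure $\widehat\sigma$ is the closure of $\nu_mZ(\sigma)$. Here $\nu_m$ is a fixed group-like element, equal to $1$ modulo diagrams with loops \cite{LM,HM}. Thus
\[
\widetilde Z(\sigma):=\chi^{-1}\bigl(\nu_mZ(\sigma)\bigr)=\exp z(\sigma),
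\]
where $z(\sigma)$ is a series of connected diagrams and the exponential is taken with respect to disjoint union.

Regard a rational finite-type link invariant $v$ as an invariant of framed links. By Kontsevich's theorem there is a unique functional $\Phi_v$ on $\B_m$, vanishing in high degrees, with
\[
v(\widehat\sigma)=\Phi_v\bigl(\widetilde Z(\sigma)\bigr).
\]
This functional vanishes on link relations.

\begin{definition}\label{LoopOrder}
A functional on $\B_m$ has \emph{loop order at most $g$} if it vanishes on every diagram having a component with $b_1>g$. The loop order of $v$ is that of $\Phi_v$.
\end{definition}

Unless we say otherwise, string links carry the zero framing. The struts in $z(\sigma)$ are then $\sum_{i<j}\lk_{ij}\,s_{ij}$. Write $Z^t$ for $Z$ modulo diagrams with loops. We use the following results of Habegger and Masbaum \cite{HM} and, for link homotopy, Bar-Natan \cite{BN}.

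\begin{itemize}
\item[(K1)] $Z^t$ is a concordance invariant, compatible with deletion of strands. One has $Z^t(\sigma)=1$ if and only if all Milnor invariants of $\widehat\sigma$ vanish.
\item[(K2)] Every nonzero homogeneous combination of trees has a nonzero multiple which is the lowest-degree term of $\log Z^t(\sigma)$ for some $\sigma$.
\item[(K3)] Every rational finite-type concordance invariant of string links is a linear function of $Z^t$. If it is a link homotopy invariant, this function also vanishes on diagrams having a component with two legs on one strand.
\end{itemize}

Call a diagram \emph{homotopically null} if some component has a loop or two legs of the same color.

\begin{lemma}\label{Functional}
If $v$ is a concordance invariant, then it has loop order zero. If $v$ is a link homotopy invariant, then $\Phi_v$ vanishes on homotopically null diagrams.
\end{lemma}

\begin{proof}
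In each case the diagrams in question, placed on strands, span an ideal $J\subset\A_m$. By (K3), $v(\widehat\sigma)=\Psi(Z(\sigma))$ for all framed $\sigma$, where $\Psi$ vanishes on $J$. Since the values of $Z$ span, $\Phi_v(\chi^{-1}(\nu_mE))=\Psi(E)$ for every $E\in\A_m$. For a diagram $D$ of the given kind, take $E=\nu_m^{-1}\chi(D)\in J$.
\end{proof}

\section{Trading cherries for struts}\label{Move}

Hanging subtrees of a diagram are Lie monomials in their legs. Two standard facts about Lie monomials therefore let us create cherries using AS and IHX.

\begin{itemize}
\item[(L1)] A monomial of length at least two is a combination of monomials in which a prescribed letter lies in an innermost bracket of two letters.
\item[(L2)] If the letters are divided into two classes and a monomial involves both, then it is a combination of monomials containing a bracket $[a,b]$ of letters from different classes.
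\end{itemize}

For (L1), use left-normed brackets beginning with the prescribed letter. For (L2), note that the quotient of the free Lie algebra by the ideal generated by these brackets $[a,b]$ is the direct sum of the free Lie algebras on the two classes.

\begin{definition}
Let $D$ have a chosen cherry with colors $i\ne j$, lying in a component $C$. Delete the cherry, leaving a free end on its third edge, and add a strut $s_{ij}$. Then attach the free end to the edge of a leg, either a remaining leg of $C$ or a leg of another component which is not a strut. We call the result a \emph{descendant} of $D$.
\end{definition}

Thus in a descendant either $C$ has gained a loop, or $C$ has merged with another component which is not a strut.

\begin{lemma}\label{Trade}
Let $A$ be a set of colors with $i\in A$ and $j\notin A$. Suppose that every strut of $D$ with exactly one end colored in $A$ is a copy of $s_{ij}$. Then, modulo link relations, $D$ is a rational combination of its descendants.
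\end{lemma}

\begin{proof}
Form $D_*$ by deleting the cherry, marking the free end with $*$, and adding $s_{ij}$. Sum the link relations of $D_*$ over all colors in $A$, and consider first the terms in which $*$ is attached to a strut with two colored ends.

A strut with both ends in $A$ gives two terms, which cancel by AS. A strut with no end in $A$ gives no term. If $D$ has $a$ copies of $s_{ij}$, then each of the $a+1$ copies in $D_*$ gives back $D$, always with the same sign. All remaining terms are descendants. Dividing by $a+1$ proves the lemma.
\end{proof}

\section{Invariants of loop order zero}\label{Zero}

\subsection{Link homotopy}
The struts of a diagram $D$ form a graph on the vertex set $\{1,\dots,m\}$. Let $c(D)$ be its number of connected components, counting isolated vertices.

\begin{proposition}\label{HomotopyDiagrams}
Suppose that $D$ has a tree component with $n\ge3$ legs, and that $n+c(D)\ge m+2$. Then, modulo link relations, $D$ is a combination of homotopically null diagrams.
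\end{proposition}

\begin{proof}
We use downward induction on $n$. If $n>m$, the tree has a repeated color and there is nothing to prove. In general we may assume that its $n$ colors are distinct.

A connected component of the strut graph has at most $m-c(D)+1<n$ vertices. So there is a component $A$ which contains some, but not all, of the colors of the tree. Since $n\ge3$, we can root the tree at a leg so that the other legs include colors both in and outside $A$. By (L2) we may assume that the tree has a cherry with colors $i\in A$ and $j\notin A$.

No strut has exactly one end in $A$, so Lemma~\ref{Trade} applies. A descendant $D'$ with a loop is homotopically null. In any other descendant, our tree has lost two legs and has merged with a tree having at least three. The merged tree has $n'\ge n+1$ legs, while $c(D')=c(D)-1$. Hence $n'+c(D')\ge m+2$, and the inductive hypothesis applies to $D'$.
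\end{proof}

\begin{proof}[Proof of Theorem~\ref{Homotopy}]
If $\widehat\sigma$ is algebraically split, then $\widetilde Z(\sigma)-1$ is a combination of nonempty diagrams without struts. Such a diagram either has a loop or satisfies the hypothesis of Proposition~\ref{HomotopyDiagrams}, with $c(D)=m$. By Lemma~\ref{Functional}, $v(\widehat\sigma)=\Phi_v(1)$.

For the general statement it suffices to treat one $C_k$-move, since for $k\ge2$ these moves preserve linking numbers. Cut the link open along a disk disjoint from the clasper. This gives string links $\sigma$ and $\sigma'$ which differ by a $C_k$-move, so $z(\sigma)$ and $z(\sigma')$ agree in degrees less than $k$ \cite{Habiro}.

Consequently $\widetilde Z(\sigma)-\widetilde Z(\sigma')$ is a combination of diagrams $D$ which have a component of degree at least $k$, and whose struts are edges of the linking graph. In particular $c(D)\ge c$. If this component is a tree, it has $n\ge k+1\ge\max(3,m-c+2)$ legs. So $\Phi_v(D)=0$ in every case.
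\end{proof}

\subsection{Concordance}

\begin{proposition}\label{ConcordanceDiagrams}
Fix a color $j$. Let $D$ be a forest in which every strut has an end colored $j$. Suppose that $D$ has $k\ge1$ components which are not struts, and that together they have at least $k$ legs colored $j$. Then, modulo link relations, $D$ is a combination of diagrams with loops.
\end{proposition}

\begin{proof}
By (L1) we may assume that $D$ has a cherry with colors $i$ and $j$, and by AS that $i\ne j$. Apply Lemma~\ref{Trade} with $A=\{i\}$. If $k=1$, every descendant has a loop. If $k>1$, a descendant without loops has $k-1$ components which are not struts, and these have at least $k-1$ legs colored $j$. Its new strut has an end colored $j$. The result follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Concordance}]
Write $L=\widehat\sigma$. By Lemma~\ref{Functional}, it suffices to show that every nonempty forest $D$ occurring in $\exp z(\sigma)$ satisfies the hypothesis of Proposition~\ref{ConcordanceDiagrams} for some $j$. Such a forest has no struts. If it has $k$ components, it has at least $3k$ legs, so when $m\le3$ some color occurs at least $k$ times.

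If instead deleting the $j$th component leaves a link with vanishing Milnor invariants, then by (K1) every tree in $z(\sigma)$ has a leg colored $j$. So this color occurs at least $k$ times in $D$.
\end{proof}

\begin{remark}\label{ModP}
The division in Lemma~\ref{Trade} cannot be avoided. For a three-strand string link consider
\[
\mu_{123}\,(1-\lk_{12}^{p-1})(1-\lk_{13}^{p-1})(1-\lk_{23}^{p-1})\in\Z/p.
\]
Milnor's $\mu_{123}$ is a link homotopy invariant of the closure modulo the greatest common divisor of the linking numbers, so this expression is a link homotopy invariant of closed links. It is of finite type, because its factors are finite-type invariants of string links \cite{BN} and a singular link can be cut open away from its double points. It equals $\pm1$ on the Borromean rings and $0$ on the unlink.
\end{remark}

\section{Invariants of bounded loop order}\label{Higher}

We now prove Theorem~\ref{Main}. We first show that cherries can be converted into loops. We then construct string links whose integrals differ only by diagrams with many cherries or many loops.

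\subsection{Converting branches into loops}
Fix a color $j$. A \emph{branch} of a connected diagram is a subtree which is cut off by a single edge, and which contains a trivalent vertex and a leg colored $j$.

\begin{proposition}\label{Branches}
Suppose that every tree component of $D$, including every strut, has a leg colored $j$. Suppose also that some component $C$ has $c$ pairwise disjoint branches, where
\[
2b_1(C)+c\ge 2g+1.
\]
Then, modulo link relations, $D$ is a combination of diagrams having a component with $b_1>g$.
\end{proposition}

\begin{proof}
We use induction on the number of legs colored $j$ which do not lie on struts. If $b_1(C)>g$ there is nothing to prove. Otherwise $c\ge1$. Applying (L1) inside one of the branches, we may assume that it contains a cherry with colors $i\ne j$. Apply Lemma~\ref{Trade} with $A=\{i\}$.

Each descendant has one fewer leg colored $j$ outside its struts. We check that it satisfies the hypotheses, with $C$ replaced by the component $C'$ containing the reattached edge. There are three cases.
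\begin{enumerate}
\item The edge is attached at a leg of $C$. Then $b_1$ increases by one. At most two branches are lost: the one containing the cherry and the one containing that leg.
\item The edge is attached to another component which has a loop. Then $b_1$ increases by at least one, and at most one branch is lost.
\item The edge is attached to another tree. That tree has a leg colored $j$, so it becomes a branch of $C'$. It replaces the branch which contained the cherry.
\end{enumerate}
In every case $2b_1+c$ does not decrease. Moreover $C'$ has a loop or a leg colored $j$, and the new strut has an end colored $j$. This completes the induction.
\end{proof}

\subsection{A filtration for two strands}
From now on $m=2$. Let $\g\subset\A_2$ be the closed span of the connected diagrams of degree at least two. By (F2) it is a Lie algebra. It contains $\log\nu_2$, and it contains $\log Z(\sigma)$ whenever $\sigma$ has linking number zero. These logarithms are taken in the algebra $\A_2$.

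\begin{definition}
For a connected diagram $C$, let $\delta(C)$ be $2b_1(C)$ plus the number of trivalent vertices adjacent to at least two legs. Let $F_k\subset\g$ be the closed span of the connected diagrams with $\delta\ge k$. Let $\m\subset\g$ be the closed span of the connected diagrams which have a loop or satisfy $\delta\ge3$.
\end{definition}

A tree with at least four legs has $\delta\ge2$, and a tree with three legs is zero in $\B_2$. Hence $\g=F_2$, by (F1).

A fusion destroys at most one cherry at each of the two legs involved. So a fusion within one component, which adds a loop, does not decrease $\delta$. A fusion between components $C$ and $C'$ gives a component with
\begin{equation}\label{Additive}
\delta\ge\delta(C)+\delta(C')-2.
\end{equation}

\begin{lemma}\label{Filtration}
For $k\ge2$ we have $[\m,F_k]\subset F_{k+1}$. Moreover $[\g,\g]\subset\m$.
\end{lemma}

\begin{proof}
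Fuse one of the diagrams $C$ spanning $\m$ with a diagram $C'$ having $\delta(C')\ge k$. The contribution of $C'$ to $\delta$ is still at least $k-1$. That of $C$ is at least two, since $C$ keeps either a loop or two cherries. By (F2), this proves the first statement. As $F_3\subset\m$, it also shows that $\m$ is an ideal.

Modulo diagrams with loops, the order of the legs of a connected diagram along the strands is irrelevant. So $\g/\m$ is spanned by the trees with exactly two cherries. Writing $x_1,x_2$ for the colors and $e=[x_1,x_2]$, these are
\[
\la e,\ \ad_{x_{i_1}}\cdots\ad_{x_{i_n}}e\ra .
\]
Exchanging two adjacent factors changes this by a tree with three cherries. Reading it backwards reverses the order of the factors and introduces the sign $(-1)^n$. So it lies in $\m$ when $n$ is odd. Therefore every tree with an odd number of legs lies in $\m$, and $\g/\m$ is spanned by trees with an even number of legs. By (F2), the bracket of two such trees has an odd number of legs.
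\end{proof}

\subsection{Nonvanishing brackets of trees}
Let $\tree$ be the quotient of $\g$ by the diagrams with loops. We use Drinfeld's interpretation of its bracket as a Poisson bracket \cite{Drinfeld}.

\begin{lemma}\label{Skew}
Let $f,h\in\tree$ be homogeneous. If $[f,h]\ne0$, then $\ad_f^{\,n}h\ne0$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Evaluate trees in $\mathfrak u(N)$, with its positive definite invariant form. This gives real polynomial functions on $\mathfrak u(N)\times\mathfrak u(N)$. The bracket in $\tree$ is the sum of all fusions of a leg of one tree with a leg of the other. Up to an overall sign, it therefore becomes the Lie--Poisson bracket.

In a fixed degree this evaluation is injective for large $N$. Indeed, if a homogeneous element evaluates to zero, so do its gradients in $x_1$ and $x_2$. These are Lie polynomials, so for large $N$ they vanish in the free Lie algebra. Euler's formula recovers the element from its gradients.

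Hamiltonian vector fields for the Lie--Poisson bracket preserve $|x_1|^2+|x_2|^2$, and they are divergence-free because $\mathfrak u(N)$ is unimodular. Hence $\ad_f$ is skew-adjoint for the inner product on polynomials given by the Gaussian measure. So $\ad_f^2u=0$ implies $\|\ad_fu\|^2=0$, and the lemma follows by induction.
\end{proof}

Put $f_4=\la x_2,\ad_{x_1}^2x_2\ra$ and $f_6=\la x_2,\ad_{x_1}^4x_2\ra$, and define
\[
f=[f_4,f_6],\qquad f'=[f_4,f].
\]

\begin{lemma}\label{Nonzero}
We have $f\ne0$, and $\ad_f^{\,n}f'\ne0$ for all $n\ge0$.
\end{lemma}

\begin{proof}
The part of $f$ with three legs colored $x_2$ is $\pm4\la x_2,[\ad_{x_1}^2x_2,\ad_{x_1}^4x_2]\ra$. Evaluate this tree in $\mathfrak{gl}(3)$ with the trace form, at $x_1=\mathrm{diag}(0,1,3)$ and $x_2=E_{12}+E_{23}+E_{31}$. The operator $\ad_{x_1}^2$ has eigenvalues $1,4,9$ on the three summands of $x_2$. Up to sign, the value of the tree is the Vandermonde determinant of these numbers. So $f\ne0$.

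Lemma~\ref{Skew} for the pair $(f_4,f_6)$ now gives $f'\ne0$. Applying it to the pair $(f,f_4)$ gives $\ad_f^{\,n}f'=-\ad_f^{\,n+1}f_4\ne0$.
\end{proof}

\subsection{The links}
String links have no inverses under stacking, so commutators are available only up to concordance. To control the terms with loops we use positive words instead, as in the semigroup laws for nilpotent groups of Mal'cev and of Neumann--Taylor \cite{NT}.

\begin{proof}[Proof of Theorem~\ref{Main}]
By (K2), choose string links $\alpha$ and $\beta$ for which $\log Z^t$ begins with nonzero multiples of $f_4$ and $f_6$ respectively. Write $\bar\sigma$ for the concordance inverse of $\sigma$, and set
\[
a_0=\alpha\beta\bar\alpha\bar\beta,\qquad
b_0=\alpha a_0\bar\alpha\bar a_0,\qquad
a_{k+1}=a_kb_k,\qquad b_{k+1}=b_ka_k.
\]
All of these have linking number zero.

By (K1), $Z^t(a_0)$ and $Z^t(b_0)$ are group commutators. Their logarithms begin with nonzero multiples of $f$ and $f'$. Since $\m$ contains $[\g,\g]$ and all connected diagrams with loops, it contains $\log Z(a_0)$ and $\log Z(b_0)$. It therefore contains $\log Z(a_k)$ and $\log Z(b_k)$ for all $k$.

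Put $U_k=Z(a_k)Z(b_k)^{-1}$. Then
\begin{equation}\label{Recursion}
U_{k+1}=U_k\,Z(b_k)\,U_k^{-1}\,Z(b_k)^{-1}.
\end{equation}
By Lemma~\ref{Filtration} and the Baker--Campbell--Hausdorff formula, $\log U_k\in F_{k+2}$.

The image of $\log U_1$ in $\tree$ begins with a nonzero multiple of $[f,f']$. For $k\ge1$, the series $\log Z^t(b_k)$ begins with a nonzero multiple of $f$, because $f$ has smaller degree than $f'$. By \eqref{Recursion} and Lemma~\ref{Nonzero}, the image of $\log U_k$ in $\tree$ begins with a nonzero multiple of $\ad_f^{\,k}f'$ for every $k\ge1$.

Take $k=2g+1$. Let $L$ and $L'$ be the closures of $\sigma=a_k\bar b_k$ and $\sigma'=b_k\bar b_k$. Then $L'$ is slice. Since $Z^t(\sigma)$ is the image of $U_k$, it is not $1$. By (K1), $L$ has a nonzero Milnor invariant.

It remains to compare the invariants of $L$ and $L'$. We have
\[
\nu_2Z(\sigma)-\nu_2Z(\sigma')=\nu_2\,(U_k-1)\,Z(\sigma').
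\]
The right side is a combination of products of connected diagrams with $\delta\ge2$, in each of which some factor has $\delta\ge k+2$. By (F1) and \eqref{Additive}, its image under $\chi^{-1}$ is a combination of diagrams $D$ without struts, each having a component $C$ with $\delta(C)\ge k+2$.

If $D$ is nonzero in $\B_2$, then each of its cherries has one leg of each color. So every tree component of $D$ has a leg colored $1$, and the cherries of $C$ are disjoint branches for this color. By Proposition~\ref{Branches}, $\Phi_v(D)=0$ whenever $v$ has loop order at most $g$. Hence $v(L)=v(L')$.
\end{proof}

\section{Loop order zero and weight systems for knots}\label{Knots}

Weight systems of loop order zero for closed links also constrain weight systems of arbitrary loop order for knots. Let $W$ be a nonzero functional on the connected diagrams in $\B_1$ with $g\ge1$ loops and $\ell$ legs, extended by zero to all other diagrams.

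\begin{proposition}\label{Symbol}
Let $r$ be the largest number of disjoint cycles in a diagram on which $W$ is nonzero. Then $W$ induces a nonzero functional $\Phi$ on $\B_{r+1}$, of the same degree, which vanishes on link relations and has loop order zero. If $\ell$ is odd, then $\Phi$ vanishes on all unions of struts and changes sign when all components are reversed.
\end{proposition}

\begin{proof}
Given a diagram in $\B_{r+1}$, attach the legs of each of the first $r$ colors to a circle, averaging over all cyclic orders. Then regard these circles as part of the unitrivalent graph, and apply $W$. Assign the value zero if some circle has no legs. This defines $\Phi$.

The STU relation on a circle becomes the IHX relation, so $\Phi$ factors through diagrams on $r$ closed circles. It therefore vanishes on the link relations for the first $r$ colors. The sum of the link relations of a given $D_*$ over all colors is zero by AS and IHX, so $\Phi$ also vanishes on those for the last color.

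Every diagram with $r$ disjoint cycles comes from a diagram on $r$ circles, and symmetrization is surjective. Hence $\Phi\ne0$. A diagram with a loop produces graphs with $r+1$ disjoint cycles, on which $W$ vanishes. So $\Phi$ has loop order zero.

By AS, a circle carrying an odd number of symmetrized legs gives zero. So $\Phi$ is supported on diagrams whose total number of legs is congruent to $\ell$ modulo two. A union of struts has an even number of legs, and reversing all components multiplies a diagram by $-1$ for each leg. This proves the last statement.
\end{proof}

Rational finite-type invariants detect the orientation of knots exactly when such a $W$ exists with $\ell$ odd. None exists for $g\le3$ by Moskovich and Ohtsuki \cite{MO}, or for $g=4$ by Kuperberg \cite{Kuperberg26}. If none exists at all, these invariants fail to separate prime unoriented knots \cite{Kuperberg96}. By Proposition~\ref{Symbol}, any such $W$ yields a weight system of loop order zero which goes beyond linking numbers. Weight systems of that kind exist \cite{MT,Lin}, so the proposition does not decide the question.

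We also leave two questions about links open. We do not know whether Theorem~\ref{Concordance} holds for all algebraically split links. Nor do we know whether some rational finite-type invariant, of unrestricted loop order, distinguishes the ordered Borromean rings from their inverse.

\end{document}
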